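\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Robust Efficiency Bounds for Multimarket Oligopolies\\ and Splittable Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how inefficient coarse correlated equilibria, the outcomes of no-regret learning, can be when firms split fixed volumes over markets with nonlinear prices, that is, in atomic splittable congestion games. For every number $n\ge2$ of firms and every class of convex cost functions that are not all affine, we characterize the worst case exactly by an inequality for a single market. If the class contains the constants, the same number is the maximum harm a positive price shock can do. For polynomials of degree $d$, it equals $(1-o(1))\Phi_d^{d+1}$ with $\Phi_d=\Theta(d/\log d)$, whereas the known bound for correlated equilibria is $d^{(1/2+o(1))d}$. This answers a question of Roughgarden and Schoppmann and refutes a later claim that the two bounds coincide. We also treat their question about Nash equilibria of firms that have the same options but different sizes. Up to degree four, the price of anarchy is exactly that of nonatomic games, in particular $4/3$ for affine costs. In general it is $2^{\Theta(d)}$, already in networks with one source and one sink.
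\end{abstract}

\section{Introduction}\label{sec:intro}

A worst-case bound on the equilibria of a game is most useful if it requires little knowledge of the game and little coordination among the players. Harks and von Falkenhausen~\cite{HF} obtained such bounds for the paradox of Bulow, Geanakoplos and Klemperer~\cite{BGK}, in which a positive price shock hurts a multimarket oligopolist. For affine prices, they proved that no firm loses more than a quarter of its profit. They also showed that all coarse correlated equilibria then yield the Nash payoffs, so that the bound covers firms that merely learn to play without regret. Among their open questions are nonlinear prices and markets arranged in a graph.

The standard model with both features is the atomic splittable congestion game. Each firm splits a fixed volume over bundles of markets, such as the paths of a network, and the unit cost on a market grows with the total quantity placed there. Roughgarden and Schoppmann~\cite{RS} determined the price of anarchy of Nash and correlated equilibria in this model. They left two cases open: coarse correlated equilibria, and firms of different sizes that share the same bundles. This paper is about these two cases.

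\paragraph{A Paradox of Coarse Correlation.}
Two firms have volume one and six home markets each. On all twelve markets, the unit cost at total quantity $q$ is $q^2$. A \emph{domestic} bundle consists of any four of the firm's home markets. A \emph{mixed} bundle consists of any three home markets and any three of the rival's. If mixed bundles carry a prohibitive surcharge, each firm places $2/3$ on each home market, and the total cost is $32/9$.

Now abolish the surcharge. The old outcome remains a Nash equilibrium, since all bundles have marginal cost $16/3$. But suppose that one firm uses a uniformly random mixed bundle and the other uses its complement. Each firm then pays $6$. A firm that deviates to a fixed strategy finds every market occupied with probability $1/2$, so placing $z$ there has expected cost $g(z)=z^3+z^2+z/2$. If it puts a fraction $6s$ of its volume on mixed bundles, convexity of $g$ shows that it pays at least
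\[
6\Big(g\big(\tfrac23-s\big)+g(3s)\Big)=6\Big(\tfrac{29}{27}-\tfrac53s+12s^2+26s^3\Big)\ge 6\Big(\tfrac{29}{27}-\tfrac{25}{432}\Big)>6 .
\]
The random outcome is therefore a coarse correlated equilibrium. The favorable shock has multiplied the total cost by $27/8=3.375$. By contrast, no correlated equilibrium of any game with quadratic costs exceeds the optimum by a factor of $2.55$~\cite{RS}. How large can this effect be?

\paragraph{Deviating Toward the Mean.}
The smoothness method~\cite{R15} lets each firm deviate to its part of an optimum. The uniqueness proof in~\cite{HF} lets it deviate to its own mean strategy. We let all firms deviate to the same convex combination of these two strategies, and we prove that this one-parameter family of deviations always yields the best possible bound.

\paragraph{Our Results.}
Theorem~\ref{thm:main} characterizes the price of anarchy of coarse correlated equilibria for every class of convex costs that are not all affine and every number of firms. The class need not be closed under scaling. For classes containing the constants, the theorem also gives the exact worst-case effect of positive price shocks on total cost.

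Let $\Phi_d$ be the positive root of $(x+1)^d=x^{d+1}$. For polynomials of degree at most $d$ with nonnegative coefficients, we obtain the middle column of the following table of prices of anarchy.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
 & correlated~\cite{RS} & coarse correlated & unsplittable volumes~\cite{ADGMS}\\\hline
$d=2$ & $2.549$ & between $5.5$ and $6$ & $9.909$\\
$d=4$ & $11.09$ & between $153$ and $\Phi_4^5$ & $277.0$\\
$d\to\infty$ & $\big(\frac{1+\sqrt{d+1}}{2}\big)^{d+1}$ & $\big(1-O(\frac{\log d}{d})\big)\Phi_d^{d+1}$ & $\Phi_d^{d+1}$
\end{tabular}
\end{center}
Under no-regret learning, the advantage of being able to split thus disappears asymptotically. Two firms suffice for this. If every bundle is a single market, as in~\cite{BGK}, the worst case is still at least $(1-o(1))\Phi_d^{d-1}$.

Theorem~\ref{thm:equal} concerns Nash equilibria when all firms have the same bundles but arbitrary volumes. For $d\le4$, the price of anarchy equals that of infinitesimal players. For large $d$ it is $2^{\Theta(d)}$, far above the nonatomic value $\Theta(d/\log d)$ and far below the bound of~\cite{RS}.

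\paragraph{Example Application.}
Consider carriers that repeatedly route freight over resources with delays of degree four, the usual choice in traffic planning. If they learn without swap regret, their long-run cost is within a factor $11.1$ of the optimum~\cite{RS}. If they only avoid external regret, no guarantee below $153$ holds for general bundles. If they share origin and destination and play a Nash equilibrium, the tight guarantee is about $2.151$, whatever their market shares.

\section{Related Literature}

Cominetti, Correa and Stier-Moses~\cite{CCS} and Harks~\cite{H11} bounded the price of anarchy of atomic splittable games. Roughgarden and Schoppmann~\cite{RS} obtained tight bounds through \emph{local smoothness}, which applies to correlated equilibria. For coarse correlated equilibria, ordinary smoothness~\cite{R15} gives the bound $\Phi_d^{d+1}$ of Aland et al.~\cite{ADGMS}. Raimondo~\cite{Rai} proposed a framework containing both notions. Harks and Timmermans~\cite{HT} relate these games to multimarket Cournot oligopolies, and Harks~\cite{H26} characterizes the cost classes with unique Nash equilibria.

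Thang~\cite{Thang} states a bound for coarse correlated equilibria, based on \emph{dual smoothness}, and states that the pure equilibria constructed in~\cite{RS} match it. The example in Section~\ref{sec:intro} shows that, under the standard definition of these equilibria, no such matching bound holds for quadratic costs.

With a common source and sink, the nonatomic bound~\cite{R03} is known to hold for firms of equal size~\cite{CCS}, on parallel links~\cite{HTW}, and on series-parallel networks~\cite{BFH}. For arbitrary sizes and networks, \cite{CCS} gives bounds that depend on the market shares. To our knowledge, the worst case was unknown even for affine costs.

Several of our ingredients have precedents. Deviations to the mean appear in~\cite[Section~6]{HF} and in the work of Even-Dar, Mansour and Nadav~\cite{EMN}. Coarse correlation in duopolies goes back to G\'erard-Varet and Moulin~\cite{GM}. Nadav and Roughgarden~\cite{NR} developed the duality between equilibrium concepts and smoothness inequalities. Turning a failed inequality into a game by rotating the roles of the players is familiar from unsplittable games~\cite{R15,CPM}, as are layered instances with geometric volumes~\cite{BGR}.

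\section{Multimarket Congestion Model}

We follow the scheme of~\cite{HF} and specify games, parameter changes and objectives.

\paragraph{Class of games.}
There are firms $N=\{1,\dots,n\}$ and a finite set $M$ of markets. Firm $i$ has a volume $w_i>0$ and a nonempty family $\cS_i\subseteq2^M$ of bundles. Its strategy set is $Z_i=w_i\cdot\operatorname{conv}\{\mathbf 1_S:S\in\cS_i\}$. For a profile $x$, write $x_m=\sum_ix_{i,m}$. Market $m$ has a unit cost function $\ell_m$ from a class $\cL$.

\begin{assumption}\label{ass}
Every $\ell\in\cL$ is a nondecreasing, convex and continuously differentiable function $\R_{\ge0}\to\R_{\ge0}$. It is either identically zero or positive on $(0,\infty)$.
\end{assumption}

We write $\cP_d$ for the polynomials of degree at most $d$ with nonnegative coefficients. Firm $i$ minimizes $C_i(x)=\sum_mx_{i,m}\ell_m(x_m)$, which is convex in its own strategy. With singleton bundles, this is a Cournot oligopoly with fixed outputs and concave prices $p-\ell_m(x_m)$, in which firm $i$ earns $pw_i-C_i(x)$.

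By convexity, $x$ is a Nash equilibrium if and only if
\begin{equation}\label{eq:vi}
\sum_{m\in M}\big(\ell_m(x_m)+x_{i,m}\ell_m'(x_m)\big)(z_{i,m}-x_{i,m})\ge0\qquad\text{for all }i\in N,\ z_i\in Z_i .
\end{equation}
The first factor is the \emph{marginal cost} of firm $i$ on market $m$. A random profile $x$ is a \emph{coarse correlated equilibrium} if $\E\,C_i(x)\le\E\,C_i(z_i,x_{-i})$ for all $i\in N$ and $z_i\in Z_i$.

\paragraph{Parameter changes.}
A positive price shock replaces each $\ell_m$ by $\ell_m-\delta_m$, where $\delta_m\ge0$ and the new function is again in $\cL$.

\paragraph{Objective functions.}
Whereas \cite{HF} compares profits, we compare total costs $C(x)=\sum_iC_i(x)$. We write $C^\delta$ for the total cost after a shock. For games with $n$ firms and cost functions in $\cL$, we consider two numbers, either of which may be infinite.
\begin{enumerate}
\item The \emph{coarse price of anarchy} $\rho_n(\cL)$ is the least $\rho$ with $\E\,C(x)\le\rho\,C(y)$ for all games, all coarse correlated equilibria $x$ and all profiles $y$.
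\item The \emph{maximum effect of a shock} $\gamma_n(\cL)$ is the least $\gamma$ with $\E\,C^\delta(x')\le\gamma\,\E\,C(x)$ for all games, all shocks, and all coarse correlated equilibria $x$ before and $x'$ after the shock.
\end{enumerate}
Since $\min C^\delta\le\min C$, we have $\gamma_n(\cL)\le\rho_n(\cL)$.

\section{Maximum Loss under Coarse Correlation}

We first describe what can happen on one market. A \emph{scenario} $\tau=(\ell,X,Y)$ consists of a function $\ell\in\cL$, a random vector $X\in\R^n_{\ge0}$ with finitely many outcomes, and a fixed vector $Y\in\R^n_{\ge0}$. Let $|\cdot|$ denote the sum of the coordinates and $e_i$ the $i$th unit vector. The actual cost and the benchmark cost of $\tau$ are
\[
A(\tau)=\E\big[|X|\,\ell(|X|)\big],\qquad B(\tau)=|Y|\,\ell(|Y|).
\]
For $\alpha\in[0,1]$, its deviation cost is
\[
D_\alpha(\tau)=\sum_{i\in N}z_i\,\E\,\ell\big(|X|-X_i+z_i\big),\qquad\text{where }z_i=\alpha Y_i+(1-\alpha)\E X_i .
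\]

\begin{definition}
A triple $(\alpha,\lambda,\mu)$ with $\alpha\in[0,1]$, $\lambda\ge0$ and $\mu<1$ is a \emph{certificate} if
\begin{equation}\label{eq:cert}
D_\alpha(\tau)\le\lambda B(\tau)+\mu A(\tau)\qquad\text{for all scenarios }\tau .
\end{equation}
Let $\Gamma_n(\cL)$ be the infimum of $\lambda/(1-\mu)$ over all certificates, with $\inf\emptyset=\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $\cL$ satisfy Assumption~\ref{ass} and contain a function that is not affine. Then
\[
\rho_n(\cL)=\Gamma_n(\cL).
\]
If $\cL$ contains all nonnegative constants, then also $\gamma_n(\cL)=\Gamma_n(\cL)$.
\end{theorem}

The proof has three steps. Every certificate gives an upper bound. If no certificate reaches a value $\rho$, a single combination of scenarios defeats all values of $\alpha$ at once. Finally, any such combination can be realized as a game in which no other deviation is better than those considered in $D_\alpha$.

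\begin{lemma}\label{lem:upper}
$\rho_n(\cL)\le\Gamma_n(\cL)$.
\end{lemma}
\begin{proof}
Let $(\alpha,\lambda,\mu)$ be a certificate. Rounding to finer and finer grids extends \eqref{eq:cert} to all bounded random vectors $X$. Let $x$ be a coarse correlated equilibrium and $y$ a profile. Then $z_i=\alpha y_i+(1-\alpha)\E x_i$ lies in $Z_i$. With $\tau_m=(\ell_m,(x_{i,m})_i,(y_{i,m})_i)$, we get
\[
\E\,C(x)\le\sum_{i\in N}\E\,C_i(z_i,x_{-i})=\sum_{m\in M}D_\alpha(\tau_m)\le\lambda C(y)+\mu\,\E\,C(x).\qedhere
\]
\end{proof}

A \emph{combination} is a finite formal sum of scenarios with nonnegative coefficients. We extend $A$, $B$ and $D_\alpha$ linearly to combinations. Note that $D_\alpha$ is continuous and convex in $\alpha$.

\begin{lemma}\label{lem:dual}
Under the hypotheses of Theorem~\ref{thm:main}, let $0<\rho<\Gamma_n(\cL)$. There is a combination $h$ with
\begin{equation}\label{eq:bad}
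A(h)>\rho B(h)\qquad\text{and}\qquad D_\alpha(h)>A(h)\quad\text{for all }\alpha\in[0,1].
\end{equation}
\end{lemma}
\begin{proof}
We first satisfy both inequalities for one given $\alpha$. Fix a non-affine $\ell\in\cL$.

Let $\alpha=0$. For some $t>0$, the function $\ell$ is not affine on $[t/2,3t/2]$, and so $\ell(t/2)+\ell(3t/2)>2\ell(t)$. Let $X$ be $te_1$ or $te_2$ with equal probability, and let $Y=0$. Then
\[
D_0=\tfrac t2\big(\ell(t/2)+\ell(3t/2)\big)>t\ell(t)=A>0=B .
\]

Let $\alpha>0$. The points $(A(h)-\rho B(h),\,D_\alpha(h)-A(h))$ form a convex cone in $\R^2$. If it misses the open positive quadrant, separation gives $u,v\ge0$, not both zero, with
\[
u(A-\rho B)+v(D_\alpha-A)\le0\qquad\text{for all scenarios.}
\]
The scenario $(\ell,e_1,0)$ rules out $v=0$, and the scenario $(\ell,0,e_1)$ rules out $u=0$. Hence $(\alpha,\rho u/v,1-u/v)$ is a certificate of value $\rho<\Gamma_n(\cL)$, a contradiction.

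A combination that works for $\alpha$ also works in a neighborhood of $\alpha$. By compactness, there are $h_1,\dots,h_r$, each satisfying $A>\rho B$, with
\[
\min_{\alpha\in[0,1]}\ \max_{k}\ \big(D_\alpha(h_k)-A(h_k)\big)>0 .
\]
These $r$ functions of $\alpha$ are continuous and convex. By the minimax theorem, some convex combination of them is positive on all of $[0,1]$. The same convex combination of $h_1,\dots,h_r$ satisfies~\eqref{eq:bad}.
\end{proof}

\begin{lemma}\label{lem:game}
If a combination satisfies \eqref{eq:bad}, then $\rho_n(\cL)\ge\rho$. If, in addition, $\cL$ contains all nonnegative constants, then $\gamma_n(\cL)\ge\rho$.
\end{lemma}
\begin{proof}
The inequalities in \eqref{eq:bad} hold with a positive margin, uniformly in $\alpha$. After a small perturbation, all coefficients, probabilities and vector entries in $h$ are therefore positive rationals. By scaling $h$ and repeating scenarios, we may assume $h=\tau_1+\dots+\tau_r$ with $\tau_k=(\ell_k,X^k,Y^k)$.

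Let $w$ be an integer bounding all entries of all $X^k$ and $Y^k$. Choose a positive integer $K$ such that all probabilities are multiples of $1/K$ and all numbers $K\,\E X^k_j/w$ and $KY^k_j/w$ are integers.

\emph{The game.} Every firm has volume $w$. For each $k\in\{1,\dots,r\}$ and $s\in\{1,\dots,n\}$, there is a \emph{block} $(k,s)$ of $K$ markets with cost function $\ell_k$. In this block, firm $i$ has the \emph{role} $j=i+s$, taken modulo $n$. It has two kinds of bundles:
\begin{itemize}
\item an $X$-bundle contains exactly $K\,\E X^k_j/w$ arbitrary markets from every block $(k,s)$;
\item a $Y$-bundle contains exactly $KY^k_j/w$ arbitrary markets from every block $(k,s)$.
\end{itemize}
For integral $c$, the polytope $\{v\in[0,1]^K:|v|=c\}$ has only $0/1$ vertices. By splitting over $X$-bundles, firm $i$ can thus realize any quantities in $[0,w]$ whose average over each block $(k,s)$ is $\E X^k_j$. By splitting over $Y$-bundles, it can place $Y^k_j$ on every market of every block $(k,s)$. Call the latter profile $y$. Then $C(y)=nKB(h)$.

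\emph{The equilibrium.} List the outcomes of $X^k$, with repetitions, as $K$ equally likely vectors. In each block $(k,s)$, assign these vectors to the $K$ markets by a uniformly random cyclic shift. On every market, each firm supplies the entry that belongs to its role. The block averages are as required, so this defines a feasible random profile $x$. The quantities on each single market of block $(k,s)$, ordered by roles, are distributed as $X^k$. Since firm $i$ has each role once for every $k$,
\[
\E\,C_i(x)=K\sum_{k=1}^r\sum_{j=1}^n\E\big[X^k_j\,\ell_k(|X^k|)\big]=KA(h).
\]

Consider any fixed strategy $z_i$, and let $\alpha$ be the fraction of the volume that it puts on $Y$-bundles. Its average over block $(k,s)$ is $\alpha Y^k_j+(1-\alpha)\E X^k_j$. Placing $v$ on any market of this block has expected cost $v\,\E\,\ell_k(|X^k|-X^k_j+v)$, which is convex in $v$. Jensen's inequality in each block gives
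\[
\E\,C_i(z_i,x_{-i})\ge KD_\alpha(h)>KA(h).
\]
So $x$ is a coarse correlated equilibrium, and $\E\,C(x)=nKA(h)>\rho\,C(y)$.

\emph{The shock.} Add a market of constant cost $T$ to all $X$-bundles. At $y$, the marginal cost of a firm is the same on all markets of a block, so all its $Y$-bundles have equal marginal cost. For large $T$, the profile $y$ is thus a Nash equilibrium by \eqref{eq:vi}. A shock of size $T$ on the new market makes $x$ a coarse correlated equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:upper} gives $\gamma_n(\cL)\le\rho_n(\cL)\le\Gamma_n(\cL)$. Lemmas~\ref{lem:dual} and~\ref{lem:game}, with $\rho$ increasing to $\Gamma_n(\cL)$, give the reverse inequalities.
\end{proof}

\begin{remark}
For a fixed mean, \eqref{eq:cert} is linear in the law of $X$, so it suffices to test laws with at most $n+1$ outcomes. It is also linear in $\ell$, so for $\cP_d$ it suffices to test monomials. Hence $\rho_n(\cP_d)$ is the value of an explicit semialgebraic program in finitely many variables.
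\end{remark}

\begin{remark}\label{rem:affine}
The excluded case of affine costs is covered by the argument of~\cite[Section~6]{HF}. Let $x$ be a coarse correlated equilibrium with mean $\bar x$. Then $\E\,C_i(x)\le\min_{z_i}C_i(z_i,\bar x_{-i})\le C_i(\bar x)$ for all $i$, while $\E\,C(x)\ge C(\bar x)$ by convexity. All these inequalities must be tight, so $\bar x$ is a Nash equilibrium with the same cost.
\end{remark}

\subsection{Polynomial Costs}

We next evaluate the worst case for $\cP_d$. Throughout, $\Phi=\Phi_d$.

\begin{theorem}\label{thm:poly}
For all $n\ge2$ and $d\ge7$,
\[
\Big(1-\frac2{\Phi}-\frac{d+1}{2^d}\Big)\Phi^{d+1}\ \le\ \rho_n(\cP_d)=\gamma_n(\cP_d)\ \le\ \Phi^{d+1}.
\]
The upper bound holds for all $d\ge1$.
\end{theorem}
\begin{proof}
The upper bound is the smoothness bound of~\cite{ADGMS}, and we include a short derivation. The function $\psi(u)=(1+u^{1/(d+1)})^d$ is increasing and concave, as its binomial expansion shows. Let $\lambda+\mu u$ be its tangent at the fixed point $u=\Phi^{d+1}$. Then $\mu>0$ and $(1-\mu)\Phi^{d+1}=\lambda\ge\psi(0)=1$, so $\mu<1$. Dividing $(1+q)^d\le\lambda+\mu q^{d+1}$ by $(1+q)^{d-j}$ gives $(1+q)^j\le\lambda+\mu q^{j+1}$ for $0\le j\le d$. By homogeneity, every scenario satisfies
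\[
D_1\le|Y|\,\E\,\ell(|X|+|Y|)\le\lambda B+\mu A .
\]
Thus $(1,\lambda,\mu)$ is a certificate of value $\Phi^{d+1}$.

For the lower bound, note that $d\ge7$ implies $5^d>4^{d+1}$ and hence $\Phi>4$. Put $\eta=1-2^{-d}$, $a=\Phi/2$ and $b=\eta\Phi$. Take $\ell(q)=q^d$ and $Y=e_1$. Let $X=ae_1$ with probability $1/a$, and $X=be_2$ otherwise. Then $\E X_1=Y_1$, so $z_1=1$ for every $\alpha$. Consequently,
\[
B=1,\qquad A=a^d+\big(1-\tfrac2\Phi\big)b^{d+1},\qquad D_\alpha\ge\big(1-\tfrac2\Phi\big)(b+1)^d .
\]
Since $(b+1)^d\ge\eta^d(\Phi+1)^d=\eta^d\Phi^{d+1}$, we have $(b+1)^d-b^{d+1}\ge\eta^d\Phi a^d$. With $\eta^d\ge1/2$, this gives
\[
D_\alpha-A\ge\big(\eta^d(\Phi-2)-1\big)a^d>0 .
\]
Lemma~\ref{lem:game} applies for every $\rho<A$, and $A\ge(1-2/\Phi)\eta^{d+1}\Phi^{d+1}$. Bernoulli's inequality completes the proof.
\end{proof}

\subsection{Small Degrees}

For small $d$, an interior value of $\alpha$ does much better than $\alpha=1$. For $d=2$, it lowers the bound from $9.909$ to within ten percent of the truth.

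\begin{proposition}\label{prop:quad}
For every $n$, we have $\rho_n(\cP_2)\le6$.
\end{proposition}
\begin{proof}
We show that $(\frac12,\frac32,\frac34)$ is a certificate. As $D=D_{1/2}$ is convex in $Y$, for given $|Y|$ we may assume that $Y$ is a multiple of a unit vector. We only need to test monomials, so by symmetry, homogeneity and continuity let $Y=e_1$. Write $Q=|X|$, $\bar q=\E Q$ and $\bar q_i=\E X_i$. Then $z:=z_1=(1+\bar q_1)/2$, $z_i=\bar q_i/2$ for $i>1$, and $\sum_iz_i=(1+\bar q)/2$.

For $\ell=1$, we have $D=(1+\bar q)/2\le\frac32+\frac34\bar q$. For $\ell(q)=q$,
\[
D=\sum_iz_i(\bar q-\bar q_i+z_i)\le\tfrac12\bar q(1+\bar q)+\tfrac14(1-\bar q_1^2)\le\tfrac12+\tfrac34\E Q^2 .
\]

Now let $\ell(q)=q^2$. If $\bar q<1/2$, then $\sum_iz_i\le3/4$, and $Q^2\le Q^3+4/27$ gives
\[
D\le\tfrac34\,\E\big(Q+\tfrac34\big)^2\le\tfrac34\big(\E Q^3+2\big).
\]
Assume $\bar q\ge1/2$, and put $R=\bar q-Q$ and $V=\E R^2$. From $(Q-X_i)^2\le Q(Q-X_i)$ we obtain $z_i\,\E(Q-X_i+z_i)^2\le z_i\,\E Q^2+T_i$, where
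\[
T_i=z_i\,\E[RX_i]+z_i\bar q\,(2z_i-\bar q_i)+z_i^2(z_i-2\bar q_i).
\]
For $i>1$,
\[
T_i=\E\big[X_i\big(\tfrac12\bar q_iR-\tfrac38\bar q_i^2\big)\big]\le\tfrac16\E[X_iR^2].
\]
For $i=1$, we use $zR\le\frac34R^2+\frac13z^2$ and $\bar q_1=2z-1$ to get
\[
T_1\le\tfrac34\E[X_1R^2]+z\bar q+\tfrac13z^2(5-7z).
\]
Sum over $i$ and substitute $\E Q^2=\bar q^2+V$ and $\E Q^3=\bar q^3+2\bar qV+\E[QR^2]$. This yields
\[
D-\tfrac34\E Q^3\le\big(\tfrac12-\bar q\big)V+\tfrac12\bar q^2-\tfrac14\bar q^3+z\bar q+\tfrac13z^2(5-7z).
\]
The first term is nonpositive. Since $\bar q(\bar q-2)^2\ge0$, the next three sum to at most $(1+z)\bar q-\frac12\bar q^2\le\frac12(1+z)^2$. Adding $\frac73z(z-\frac45)^2\ge0$, we conclude
\[
D-\tfrac34\E Q^3\le\tfrac12+\tfrac{187}{75}z-\tfrac{47}{30}z^2\le\tfrac32-\big(1-\tfrac54z\big)^2\le\tfrac32 .\qedhere
\]
\end{proof}

\begin{proposition}
For large $n$, we have $\rho_n(\cP_2)>5.5$ and $\rho_n(\cP_4)>153$.
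\end{proposition}
\begin{proof}
Take $\ell(q)=q^d$ and $Y=e_1$. With probability $p$, let $X=ae_1$. Otherwise let $X=be_i$ for a uniformly random $i>1$. Then $B=1$ and $A=pa^{d+1}+(1-p)b^{d+1}$. Put $z=\alpha+(1-\alpha)pa$. As $n\to\infty$, the value $D_\alpha$ converges, uniformly in $\alpha$, to the convex function
\[
F(z)=pz^{d+1}+(1-p)z(b+z)^d+\frac{1-z}{1-pa}\,(1-p)\,b\,\big(pa^d+(1-p)b^d\big).
\]
For $d=2$ and $(p,a,b)=(0.3,1.6,1.83)$, we have $A=5.518\ldots$, $F(0.73)>5.535$ and $|F'(0.73)|<0.02$. For $d=4$ and $(p,a,b)=(0.2,2.4,2.8)$, we have $A=153.6\ldots$, $F(0.76)>155.4$ and $|F'(0.76)|<2$. In both cases $z\in[0.48,1]$, and the tangent shows $F>A$ on this interval. Now apply Lemma~\ref{lem:game}.
\end{proof}

\subsection{Singleton Bundles}

The games of Lemma~\ref{lem:game} have large bundles. Up to a factor $O(d^2)$, the same loss occurs in ordinary multimarket oligopolies, and hence in networks.

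\begin{proposition}
For $d\ge2$, the coarse price of anarchy of games with singleton bundles and costs in $\cP_d$ is at least $(\Phi-2)^{d+1}=(1-o(1))\Phi^{d-1}$.
\end{proposition}
\begin{proof}
Let $b=\Phi-2>0$ and $\varphi(t)=t(1+t)^d$, so that $\varphi(1/\Phi)=1$. Each level $k=0,\dots,H$ has two markets with unit cost $b^{k(d+1)}q^d$ and two firms of volume $b^{-k}$. Both firms have access to both markets of their level. For $k\ge1$, the $i$th firm of level $k$ also has access to the $i$th market of level $k-1$.

On each level, match the two firms to the two markets uniformly at random. Every firm then pays $1$. Suppose that a firm instead sends a fixed fraction $\alpha$ of its volume to the previous level, and fractions $t_1,t_2$ to its own two markets. Its expected cost is at least
\[
\varphi\Big(\frac\alpha b\Big)+\frac{\varphi(t_1)+\varphi(t_2)}2\ \ge\ \varphi\Big(\frac\alpha b\Big)+\varphi\Big(\frac{1-\alpha}2\Big).
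\]
One of the last two arguments is at least $1/(b+2)=1/\Phi$, so this cost is at least $1$. We thus have a coarse correlated equilibrium of cost $2(H+1)$.

If the firms of level $0$ stay and all others move to the previous level, the cost is $2(H-1)b^{-(d+1)}+2(1+1/b)^{d+1}$. The ratio tends to $b^{d+1}$ as $H\to\infty$. Finally, $\Phi=(1+1/\Phi)^d$ and $d/\Phi^2\to0$ give $(1-2/\Phi)^{d+1}=(1-o(1))\Phi^{-2}$.
\end{proof}

\section{Effect of Equal Market Access}

A game has \emph{equal access} if $\cS_1=\dots=\cS_n$. The volumes remain arbitrary. Let $\rho^{=}_d$ be the price of anarchy of Nash equilibria over all such games with costs in $\cP_d$ and any number of firms. The nonatomic price of anarchy~\cite{R03} is $1/(1-\beta_d)$, where
\[
\beta_d=\max_{t\ge0}\,(t-t^{d+1})=d\,(d+1)^{-(d+1)/d}.
\]
We have $\beta_1=\frac14$ and $0.38<\beta_2<0.47<\beta_3<\beta_4$.

\begin{theorem}\label{thm:equal}
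For $d\in\{1,2,3,4\}$, we have $\rho^=_d=1/(1-\beta_d)$. For every $d\ge1$,
\[
(4/3)^{\lfloor d/16\rfloor}\ \le\ \rho^=_d\ \le\ (d+4)\,e^{(d+4)/e}.
\]
All lower bounds hold in networks with one source and one sink.
\end{theorem}

By Remark~\ref{rem:affine}, the value $4/3$ for $d=1$ also applies to coarse correlated equilibria. The upper bounds rest on the following lemma. It merges the firms into one dominant firm and a fringe that ignores its own effect on costs.

\begin{lemma}\label{lem:merge}
Let $x$ be a Nash equilibrium of a game with equal access, and let $y$ be any profile. There are $\omega\in[0,1]$ and numbers $u_m\in[0,x_m]$ with
\begin{align}
\sum_{m\in M}\big(\ell_m(x_m)+u_m\ell_m'(x_m)\big)(\omega y_m-u_m)&\ge0,\label{eq:big}\\
\sum_{m\in M}\ell_m(x_m)\big((1-\omega)y_m-x_m+u_m\big)&\ge0.\label{eq:fringe}
\end{align}
\end{lemma}
\begin{proof}
Let $\omega_i=w_i/\sum_jw_j$ and $\xi_i=x_i/\omega_i\in\R^M$. For $v\in\R^M$, define
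\[
P(v)=\sum_m\ell_m(x_m)(y_m-v_m),\qquad R(v)=\sum_m\ell_m'(x_m)\,v_m(y_m-v_m).
\]
Then $P$ is affine and $R$ is concave. By equal access, $(\omega_iy_m)_{m\in M}$ is a strategy of firm $i$, so \eqref{eq:vi} gives $P(\xi_i)+\omega_iR(\xi_i)\ge0$.

Let $I=\{i:P(\xi_i)<0\}$, $\omega=\sum_{i\in I}\omega_i$ and $u_m=\sum_{i\in I}x_{i,m}$. The inequality $\sum_{i\notin I}\omega_iP(\xi_i)\ge0$ is \eqref{eq:fringe}. If $I$ is empty, \eqref{eq:big} is trivial. Otherwise, every $i\in I$ has $R(\xi_i)>0$, and therefore $P(\xi_i)+\omega R(\xi_i)\ge0$. The vector $u/\omega$ is a convex combination of these $\xi_i$, so concavity gives $P(u/\omega)+\omega R(u/\omega)\ge0$. Multiplying by $\omega$ yields \eqref{eq:big}.
\end{proof}

This reduces the problem to an inequality in three variables. For $\theta\ge0$, define
\[
a=\frac1{1+\theta\omega(1-\omega)},\qquad f_j=\theta\omega(s-\omega)+js(\omega t-s).
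\]

\begin{lemma}\label{lem:scalar}
Let $\theta\ge0$, $\Lambda\ge1$ and $\beta<1$. Suppose that
\begin{equation}\label{eq:scalar}
t-\Lambda t^{j+1}+af_j\le\beta\qquad\text{for all }j\in\{0,\dots,d\}\text{ and }s,t,\omega\in[0,1].
\end{equation}
Then $\rho^=_d\le\Lambda/(1-\beta)$.
\end{lemma}
\begin{proof}
For $t\ge1$, the left side of \eqref{eq:scalar} has derivative $1-\Lambda(j+1)t^j+ajs\omega\le0$ in $t$. So \eqref{eq:scalar} holds for all $t\ge0$. Adding $a$ times \eqref{eq:big} to $a(1+\theta\omega)$ times \eqref{eq:fringe} gives
\[
\sum_{m\in M}\Big(\ell_m(x_m)(y_m-x_m)+a\theta\omega\,\ell_m(x_m)(u_m-\omega x_m)+a\,\ell_m'(x_m)\,u_m(\omega y_m-u_m)\Big)\ge0 .
\]
It suffices to bound each summand by $\Lambda y_m\ell_m(y_m)-(1-\beta)x_m\ell_m(x_m)$. By linearity, we may take $\ell_m(q)=q^j$. If $x_m=0$, the summand is $\ell_m(0)y_m$, and the bound holds. Otherwise put $s=u_m/x_m$ and $t=y_m/x_m$. The summand is then $x_m^{j+1}(t-1+af_j)$, and the bound is \eqref{eq:scalar}.
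\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:equal}]
For $t\le1$, we have $f_j\le(s-\omega)(\theta\omega-js)$. Let $j\le\theta$. Then this product is nonpositive if $s\le\omega$, and at most $(\theta-j)\omega(1-\omega)$ otherwise. Since $\omega(1-\omega)\le\frac14$,
\begin{equation}\label{eq:low}
af_j\le\frac{\theta-j}{\theta+4}\qquad\text{for }j\le\theta .
\end{equation}

\emph{Degree one.} Take $\theta=\Lambda=1$ and $\beta=\frac14$. By \eqref{eq:low}, the left side of \eqref{eq:scalar} is at most $\frac15$ for $j=0$ and at most $\frac14$ for $j=1$.

\emph{Degrees two to four.} Take $\theta=2$, $\Lambda=1$ and $\beta=\beta_d$. By \eqref{eq:low}, the left side is at most $\frac13$ for $j=0$ and at most $\beta_2$ for $j=2$. For $j=1$, we have $f_1\le(s-\omega)(2\omega-s)\le s^2/8$, so it is at most $\frac38<\beta_2$. For $j\in\{3,4\}$, maximizing over $s\in\R$ gives
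\[
f_j\le\omega^2g_j(t),\qquad g_j(t)=\frac{(2+jt)^2}{4j}-2 .
\]
If $t\le0.9$, then $g_j(t)<0$, and the left side is at most $\beta_j$. If $t\ge0.9$, it is at most $j(1-t)+\max\{g_j(t),0\}$. This convex function is at most $0.4$ at $t=0.9$ and at most $\frac14$ at $t=1$. It therefore stays below $\beta_3$.

\emph{Arbitrary degree.} Take $\theta=d$, $\Lambda=e^{(d+4)/e}$ and $\beta=\frac{d+3}{d+4}$. By \eqref{eq:low}, it suffices to show $t-\Lambda t^{j+1}\le r$ for $r=\frac{j+3}{d+4}$. This is clear if $t\le r$. Otherwise $t^j\ge r^{j+3}=(r^r)^{d+4}\ge1/\Lambda$, and so $t-\Lambda t^{j+1}\le0$.
\end{proof}

\subsection{Lower Bound}

The inequality $\rho^=_d\ge1/(1-\beta_d)$ follows from Pigou's example~\cite{R03}. Take two parallel arcs with costs $1$ and $q^d$, and $n$ firms of volume $1/n$. The symmetric equilibrium places $(1+d/n)^{-1/d}$ on the second arc, so its cost tends to $1$. The optimum costs $1-\beta_d$.

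The next proposition completes the proof of Theorem~\ref{thm:equal}. In its equilibrium, no firm routes along a cycle, but the total flow contains cycles through almost all costly arcs.

\begin{proposition}
Let $d\ge16$ and $k=\lfloor d/16\rfloor$. The price of anarchy of networks with one source, one sink and costs in $\cP_d$ is at least $(4/3)^k$.
\end{proposition}
\begin{proof}
Put $c=(d+4)/8$ and $c_0=1+3/(4d)$. Then $c/k\ge2+8/d\ge2c_0$.

\emph{The network.} Let $H\ge2$. The vertices are $0,\dots,2H+1$, with source $0$ and sink $2H+1$. For $v=1,\dots,2H-1$, there is a \emph{backward arc} $(v+1,v)$ of cost zero. For $v=-2,\dots,2H$, there is a \emph{forward arc} $F_v$ from $\max\{v,0\}$ to $\min\{v+3,2H+1\}$. The forward arcs are of three kinds:
\begin{itemize}
\item the \emph{end arcs} $F_{-2}$ and $F_{2H}$ have constant cost $c$;
\item the \emph{even arcs} $F_0,F_2,\dots,F_{2H-2}$ have cost $(q/4)^d$;
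\item the \emph{odd arcs} $F_{-1},F_1,\dots,F_{2H-1}$ have cost $(c/k)(q/4)^{k-1}$.
\end{itemize}

\emph{The equilibrium.} A large firm has volume $6$. It sends $1$ over every even arc and end arc, $4$ over every odd arc, and $3$ over every backward arc that leaves an even vertex. At each inner vertex, its inflow and outflow both equal $4$. There are also $d^2$ small firms of volume $3/d^2$, all using the path
\[
0\to3\to2\to5\to4\to\dots\to2H-2\to2H+1 .
\]
Thus every even or odd arc carries $4$ in total, and every backward arc carries $3$.

The marginal cost of the large firm is $1+d/4=2c$ on even arcs and $c$ on the other forward arcs. Consider the vertex potential $c\lceil v/2\rceil$. Its increase equals this firm's marginal cost on every arc the firm uses, and it decreases along all other arcs. So the firm uses only paths of minimum marginal cost. Its flow is acyclic, because every cycle contains a forward arc, along which the potential strictly increases.

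The marginal cost of a small firm is $c_0$ on even arcs and $c/k\ge2c_0$ on odd arcs. The potential $c_0\lfloor v/2\rfloor$ increases by $c_0$ along even arcs and by at most $2c_0$ along odd arcs. It is constant along end arcs and along the backward arcs that the firm uses, and it decreases along the other backward arcs. So the small firms also use a path of minimum marginal cost. By \eqref{eq:vi}, the profile $x$ is a Nash equilibrium, and $C(x)\ge4H$.

\emph{A cheaper flow.} For $v=1,\dots,2H-3$, the arc $F_v$ forms a cycle with three backward arcs. Subtract one unit from the total flow along each of these cycles. Every backward arc lies on at most three of them, so the flow remains nonnegative. On each of these arcs $F_v$, the flow drops from $4$ to $3$, which multiplies the arc's total cost by at most $(3/4)^k$. The cost of the other six forward arcs does not depend on $H$.

Remove any remaining cycles and divide the flow among the firms in proportion to their volumes. The resulting profile costs at most $(3/4)^kC(x)+O(1)$, and the claim follows as $H\to\infty$.
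\end{proof}

\section{Conclusions}

With affine prices, bounds for Nash equilibria carry over to no-regret learning~\cite{HF}. With nonlinear prices they do not, and Theorem~\ref{thm:main} identifies the bound that replaces them. For polynomial costs, it is asymptotically the bound for unsplittable volumes. For Nash equilibria, equal market access restores the nonatomic guarantee up to degree four, but not for large degrees.

The following questions remain open.
\begin{itemize}
\item Does $\sup_n\Gamma_n(\cP_d)$ have a closed form for fixed $d$? We have determined it only variationally and asymptotically.
\item What is the smallest degree at which $\rho^=_d$ exceeds the nonatomic value, and what is the base of its exponential growth?
\item Do deviations toward the mean also give tight bounds for profit and social welfare when total output is variable?
\end{itemize}

\end{document}
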